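\documentclass[a4paper]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[boxed,linesnumbered]{algorithm2e}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\cost}{\mathrm{cost}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\SER}{\ensuremath{\mathrm{SER}}\xspace}
\newcommand{\SERup}{\ensuremath{\mathrm{SER}^+}\xspace}
\newcommand{\OptSER}{\mathrm{Opt}_{\mathrm{SER}}}
\newcommand{\OptSERup}{\mathrm{Opt}_{\mathrm{SER}^+}}
\newcommand{\STSP}{\ensuremath{(1,2)\mbox{-STSP}}\xspace}

\title{A Short Proof of the $5/4$ Integrality Gap Upper Bound\\
       for TSP with Distances One and Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We consider the subtour elimination relaxation of the symmetric traveling salesperson problem with distances one and two.
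  Mnich and M\"omke gave a polynomial-time algorithm whose tour costs at most $5/4$ times the value of this relaxation strengthened by one cutting plane.
  Qian, Schalekamp, Williamson and van Zuylen obtained the same factor without the cutting plane.

  \smallskip
  \noindent
  We give a short proof of both results, in two parts:
  \begin{itemize}
    \item After adding suitably many universal vertices, the edges of cost one form a $1$-tough graph.
    \item Every $1$-tough graph of order $h \ge 4$ can be partitioned into at most $h/4$ paths, by one perfect matching computation followed by greedy merging.
  \end{itemize}
  The only combinatorial result used is Tutte's theorem on perfect matchings.
  The factor $5/4$ holds even with respect to the LP value rounded down.
\end{abstract}

\section{Introduction}
In the traveling salesperson problem (TSP) one looks for a cheapest Hamiltonian cycle, or tour, in a complete graph with edge costs.
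The standard lower bound on its cost is the value of the \emph{subtour elimination relaxation} (\SER).
For metric costs, the integrality gap of \SER is conjectured to be $4/3$, while the known upper bound is only slightly below $3/2$~\cite{KKO22}.

More is known for \STSP, the symmetric problem in which each edge costs one or two.
The main theorem of Mnich and M\"omke~\cite[Theorem~2 of the arXiv version]{MM18} states that \STSP has a polynomial-time $5/4$-approximation algorithm with respect to \SERup.
This is the relaxation obtained from \SER by a cutting plane that rounds the optimal value up to an integer.

\subsection{Our Contributions}
We give a short proof of this theorem.
For every instance $G$ of \STSP we find, in polynomial time, a tour of cost at most
\[
  \tfrac54 \lfloor \OptSER(G) \rfloor \enspace ,
\]
where $\OptSER(G)$ is the optimal value of \SER (Theorem~\ref{thm:main}).
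The cutting plane is therefore not needed, and the bound of Qian et al.~\cite{QSWvZ15} for \SER follows as well.

The proof passes through a statement about graphs alone: the vertices of a $1$-tough graph of order $h\ge4$ can be partitioned into at most $h/4$ paths (Theorem~\ref{thm:paths}).
In Sect.~\ref{sec:note} we show that the constant $1/4$ is optimal.
The further results of~\cite{MM18}, on half-integral solutions, subcubic supports, directed instances and local search, are not treated here.

\subsection{Overview of Techniques}
A cheap tour amounts to a cover of the vertices by few disjoint paths and cycles of cost-one edges.
We use the LP only once, to show that these edges form a $1$-tough graph after universal vertices have been added (Sect.~\ref{sec:lp}).

Suppose that all paths and cycles in the cover have at least three vertices, and that none can be merged or closed by a single edge.
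Delete the inner vertices of the paths.
Each path leaves two isolated vertices and each cycle leaves one component.
By toughness, we have deleted at least two vertices for each path and one for each cycle.
Thus a path accounts for $2+2$ vertices and a cycle for at least $3+1$, which is the bound we want (Sect.~\ref{sec:counting}).

To obtain an initial cover, we subdivide the edges of a maximal matching and take a perfect matching in a suitable completion of the subdivided graph.
A subdividing vertex can be matched to only one end of its edge, so the other end receives a second edge (Sect.~\ref{sec:small}).

\subsection{Related Work}
Papadimitriou and Yannakakis~\cite{PY93} approximated \STSP within $7/6$, and Berman and Karpinski~\cite{BK06} within $8/7$; both factors refer to the optimal tour and not to the LP.
Williamson~\cite{Wil90} showed that the integrality gap is at least $10/9$.

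We know of two earlier proofs of the upper bound $5/4$.
Mnich and M\"omke~\cite{MM18} remove isolated vertices by growing alternating trees, apply several kinds of improvements along alternating paths, and then distribute the LP values among the components by means of a second linear program.
Qian et al.~\cite{QSWvZ15} combine a rounding of basic fractional $2$-matchings, the patching algorithm of~\cite{PY93}, and a dual solution of \SER.
For instances whose LP value equals their order they reach the better factor $26/21$, which carries over to \SERup~\cite{MM18} and which our argument does not give.

Several of our ingredients are known.
Toughness is due to Chv\'atal~\cite{Chv73}.
Lemma~\ref{lem:tough} combines the proof that fractionally Hamiltonian graphs are $1$-tough~\cite[Theorem~2.3.4]{SU97} with the auxiliary vertices that Qian et al.\ use to replace edges of cost two.
The existence statement of Lemma~\ref{lem:small} is a theorem of Bazgan, Harkat-Benhamdine, Li and Wo\'zniak~\cite{BHLW01}, and Kaneko~\cite{Kan03} characterized all graphs with such a cover.
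We use neither result and prove the lemma directly.
Extending a matching to longer paths by a second matching or factor computation is an idea that also appears in~\cite{GCLZ23,AFM25}.
The merging steps in Lemma~\ref{lem:count} are the \emph{basic improvements} of~\cite{MM18}, whose local search builds on~\cite{BK06}.
What we add is the count in Lemma~\ref{lem:count}, which shows that no other improvements are needed, and the short proof of Lemma~\ref{lem:small}.
We have not found Theorem~\ref{thm:paths} in the literature.

\section{The Subtour Elimination Relaxation and Toughness}
\label{sec:lp}

\subsection{Notation}
Graphs are finite, simple and undirected.
We write $\comp(H)$ for the number of components of a graph~$H$.
The graph $H$ is \emph{$1$-tough} if
\[
  \comp(H-X) \le \max\{1,|X|\} \qquad \mbox{for all } X \subseteq V(H) \enspace .
\]
A \emph{$2$-matching} of $H$ is a spanning subgraph of maximum degree at most two, so its components are paths and cycles.
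A single vertex counts as a path.

Tutte's theorem~\cite{Tut47} states that a graph has a perfect matching if and only if, for each vertex set~$Y$, deleting $Y$ leaves at most $|Y|$ components of odd order.
If a perfect matching exists, one can be found in polynomial time~\cite{Edm65}.

\subsection{The Linear Program}
An instance of \STSP is a complete graph $G$ of order $n$ with $\cost(e)\in\{1,2\}$ for each edge $e$.
We assume $n\ge4$, since for $n=3$ the only tour is also the only LP solution.
Let $\delta(S)$ be the set of edges of $G$ with exactly one end in $S$, and let $x(E')=\sum_{e\in E'}x_e$.
The relaxation \SER minimizes $\sum_e \cost(e)\,x_e$ over all $x\ge0$ with
\begin{align}
  x(\delta(v)) &= 2   && \mbox{for } v\in V(G), \label{eq:degree}\\
  x(\delta(S)) &\ge 2 && \mbox{for } \emptyset\ne S\subsetneq V(G). \label{eq:cut}
\end{align}
Its value $\OptSER(G)$ can be computed in polynomial time~\cite{GLS81}.
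The relaxation \SERup has the additional constraint $\sum_e \cost(e)\,x_e \ge \lceil\OptSER(G)\rceil$, so $\OptSERup(G)\ge\OptSER(G)$.

For an integer $t\ge0$, let $H_t$ be the graph consisting of the vertices of $G$, the edges of cost one, and $t$ \emph{universal} vertices, each adjacent to all other vertices of $H_t$.

\begin{lemma}
\label{lem:tough}
  Let $t=\lfloor\OptSER(G)\rfloor-n$. Then $0\le t\le n$, and $H_t$ is $1$-tough.
\end{lemma}
\begin{proof}
  Let $x$ be an optimal solution and let $d$ be its total value on the edges of cost two.
  By~\eqref{eq:degree} we have $x(E(G))=n$.
  Hence $0\le d\le n$, $\OptSER(G)=n+d$, and $t=\lfloor d\rfloor$.

  Suppose that $H_t-Y$ has components $K_1,\dots,K_q$ with $q\ge2$.
  Then $Y$ consists of all $t$ universal vertices and a set $X\subseteq V(G)$.
  An edge of $G$ that leaves $K_i$ either ends in $X$, or joins two of the components and thus has cost two.
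  By \eqref{eq:cut} and \eqref{eq:degree},
  \[
    2q \;\le\; \sum_{i=1}^q x(\delta(K_i)) \;\le\; 2|X|+2d \enspace .
  \]
  As $q$ is an integer, $q\le|X|+t=|Y|$.
\end{proof}

\section{Avoiding Components with One or Two Vertices}
\label{sec:small}
Let $M$ be an inclusion-wise maximal matching of a graph $H$.
We define a graph $H^M$ as follows.
Subdivide each edge $e\in M$ by a new vertex $w_e$.
If the number of vertices is now odd, add one more new vertex.
Finally, make all new vertices pairwise adjacent.
Note that $H^M$ has even order and does not contain the edges of $M$.

\begin{lemma}
\label{lem:small}
  In a $1$-tough graph $H$ of order at least three, we can find in polynomial time a $2$-matching all of whose components have at least three vertices.
\end{lemma}
\begin{proof}
  The graph $H$ is connected and has no cut vertex.
  Since it has at least three vertices, it has no bridge either.
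  Choose a maximal matching $M$; it is not empty.

  We first show that $H^M$ has a perfect matching.
  Let $Y\subseteq V(H^M)$, and put $X=Y\cap V(H)$ and $D=\{e\in M : w_e\in Y\}$.
  We claim that
  \begin{equation}
  \label{eq:tutte}
    \comp(H^M-Y)\le|Y|+1 \enspace .
  \end{equation}
  If $X$ and $D$ are both empty, then $H^M-Y$ is connected.
  Otherwise,
  \[
    \comp(H-X-D)\le|X|+|D|\le|Y| \enspace .
  \]
  Indeed, deleting an edge adds at most one component.
  For $X\ne\emptyset$ we start from $\comp(H-X)\le|X|$, and for $X=\emptyset$ the deletion of the first edge of $D$ leaves $H$ connected.
  Now, at most one component of $H^M-Y$ contains new vertices.
  Any other component $K$ is a component of $H-X-D$, because an edge $e$ of $H-X$ that leaves $K$ must be subdivided and must have $w_e\in Y$.
  This proves~\eqref{eq:tutte}.
  As $H^M$ has even order, the number of odd components of $H^M-Y$ has the parity of $|Y|$, so it is at most~$|Y|$.
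  By Tutte's theorem, $H^M$ has a perfect matching~$N$.

  Let $F$ be the spanning subgraph of $H$ with edge set $M\cup(N\cap E(H))$.
  It is a union of two matchings and hence a $2$-matching.
  For each $e\in M$, at most one end of $e$ is matched to $w_e$, so $N$ matches some end of $e$ to a third vertex of $H$.
  A vertex of $H$ that is not covered by $M$ is matched by $N$ to a neighbor in $H$, and this neighbor is covered by $M$ because $M$ is maximal.
  Thus each component of $F$ contains an edge of $M$ and a third vertex.
\end{proof}

\section{Computing 2-Matchings with Few Components}
\label{sec:counting}
Let $F$ be a $2$-matching of $H$ whose components have at least three vertices.
Following~\cite{MM18}, we call the ends of its paths and all vertices of its cycles \emph{end vertices}.
Suppose that an edge $\{u,v\}$ of $H$ joins two end vertices that do not lie on a common cycle of $F$.
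For each of $u$ and $v$ that lies on a cycle, delete one edge of that cycle incident to it; then add $\{u,v\}$.
This \emph{basic improvement} either merges two components into a path or closes a path to a cycle.
In both cases, all components still have at least three vertices.

\begin{lemma}
\label{lem:count}
  Let $H$ be a $1$-tough graph of order $h\ge4$, and let $F$ be a $2$-matching of $H$ whose components have at least three vertices.
  If $F$ admits no basic improvement, then it has at most $h/4$ components.
\end{lemma}
\begin{proof}
  Let $F$ consist of $p$ paths and $r$ cycles.
  Since $h\ge4$, we may assume $p+r\ge2$.
  Let $X$ be the set of inner vertices of the paths, so that the vertices of $H-X$ are the end vertices.
  As there is no basic improvement, the components of $H-X$ are the $2p$ ends of the paths and the vertex sets of the $r$ cycles.
  Toughness gives $|X|\ge2p+r$, and therefore
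  \[
    h \;\ge\; |X|+2p+3r \;\ge\; 4(p+r) \enspace . \qedhere
  \]
\end{proof}

\begin{theorem}
\label{thm:paths}
  The vertices of a $1$-tough graph of order $h\ge4$ can be partitioned, in polynomial time, into at most $h/4$ paths.
\end{theorem}
\begin{proof}
  Start with the $2$-matching of Lemma~\ref{lem:small} and apply basic improvements as long as possible.
  With $p$ paths and $r$ cycles, the number $3p+2r$ is at most $h$ and decreases in each step, so there are at most $h$ steps.
  By Lemma~\ref{lem:count}, at most $h/4$ components remain.
  Delete one edge from each cycle.
\end{proof}

\section{The Integrality Gap Upper Bound for Symmetric $(1,2)$-TSP}
\label{sec:main}
Algorithm~\ref{alg:main} collects the steps above.

\begin{algorithm}[hbt]
  \SetAlgoNoLine
  \SetKwInOut{Input}{Input}
  \SetKwInOut{Output}{Output}
  \Input{An instance $G$ of \STSP of order $n\ge4$.}
  \Output{A tour of $G$.}
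  Set $t:=\lfloor\OptSER(G)\rfloor-n$ and $H:=H_t$\;
  Compute a maximal matching $M$ of $H$ and a perfect matching $N$ of $H^M$\;
  Apply basic improvements to $M\cup(N\cap E(H))$ as long as possible\;
  Delete one edge from each cycle, and then delete the $t$ universal vertices\;
  Join the remaining paths to a tour in any order\;
  \caption{A $5/4$-approximation with respect to \SER.}
  \label{alg:main}
\end{algorithm}

\begin{theorem}
\label{thm:main}
  For every instance $G$ of \STSP, Algorithm~\ref{alg:main} computes in polynomial time a tour of cost at most
  \[
    \tfrac54\lfloor\OptSER(G)\rfloor \;\le\; \tfrac54\,\OptSER(G) \;\le\; \tfrac54\,\OptSERup(G) \enspace .
  \]
  In particular, the integrality gaps of \SER and \SERup for \STSP are at most $5/4$.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:tough}, $H_t$ is a $1$-tough graph of order $n+t\le2n$.
  By Theorem~\ref{thm:paths}, we partition it in polynomial time into at most $(n+t)/4$ paths.
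  Deleting a universal vertex increases the number of paths by at most one.
  So $V(G)$ is partitioned into $k\le(n+t)/4+t$ paths, which together have $n-k$ edges, all of cost one.
  Joining them takes $k$ edges of cost at most two.
  The tour costs at most
  \[
    n+k \;\le\; \tfrac54(n+t) \;=\; \tfrac54\lfloor\OptSER(G)\rfloor \enspace . \qedhere
  \]
\end{proof}

The LP does not have to be solved.
One can run lines 2--5 with $H=H_t$ for each $t\in\{0,\dots,n\}$, skip those $t$ for which $H^M$ has no perfect matching, and return the cheapest tour found.

\section{A Note on the Constant in Theorem~\ref{thm:paths}}
\label{sec:note}
The following graphs, which are not needed for Theorem~\ref{thm:main}, extend the well-known non-Hamiltonian $1$-tough graph on seven vertices.

\begin{proposition}
  For each $m\ge1$ there is a $1$-tough graph of order $4m+3$ that cannot be partitioned into fewer than $m$ paths.
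\end{proposition}
\begin{proof}
  Take a clique on $2m+1$ vertices, attach a leaf to each of them, and add a vertex $z$ adjacent to all other vertices.
  A set $X$ that disconnects this graph contains $z$.
  If it also contains $j$ vertices of the clique, then at most $j+1\le|X|$ components remain.
  So the graph is $1$-tough.

  Deleting $z$ from a partition into $k$ paths leaves at most $k+1$ paths.
  Each of them contains at most two of the $2m+1$ leaves, so $k\ge m$.
\end{proof}

These graphs do not show that the bound $5/4$ on the integrality gap is tight.
They show that covering $H_t$ by asymptotically fewer paths requires more from the LP than the toughness established in Lemma~\ref{lem:tough}.

\end{document}
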